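\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\val}{val}

\title[Hanging surfaces and coHopficity]{Hanging surfaces and the failure of coHopficity in hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stark and Woodhouse constructed one-ended hyperbolic groups that are neither commensurably nor quasi-isometrically coHopfian. We prove that a one-ended hyperbolic group is never quasi-isometrically coHopfian if its JSJ decomposition has a hanging Fuchsian vertex. If the decomposition has no rigid vertex, we prove that the group is not commensurably coHopfian, as they conjectured. If both kinds of vertex occur, we prove that commensurable coHopficity is undecidable and is not a quasi-isometry invariant.
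\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about maps from a hyperbolic group~\cite{Gromov} to itself comes from its splittings over two-ended subgroups. If the group is one-ended and its boundary is not a circle, these splittings are recorded in the JSJ decomposition of Bowditch~\cite{Bowditch}. This is a canonical graph of groups in which each vertex group is two-ended, maximal hanging Fuchsian, or rigid. We call a vertex of the second kind \emph{hanging}. Up to finite index, it is a compact surface attached to the rest of the group along its whole boundary. Whenever we refer to a JSJ decomposition, we assume that the boundary of the group is not a circle.

Sela~\cite{Sela} showed that a torsion-free one-ended hyperbolic group is isomorphic to none of its proper subgroups. This property has two large-scale versions. A group is \emph{commensurably coHopfian} if every embedding of a finite-index subgroup into the group has finite-index image. It is \emph{quasi-isometrically coHopfian} if each of its quasi-isometric self-embeddings is coarsely onto. Closed hyperbolic manifold groups have both properties~\cite{Strebel,KK05}; see~\cite{KL,Merenkov} for other spaces with the second. Answering a question of Whyte~\cite[Q~1.12]{Bestvina}, Stark and Woodhouse~\cite{SW} showed that both properties fail for simple surface amalgams. Lazarovich~\cite{Lazarovich} later proved that isomorphic subgroups of a non-elementary hyperbolic group cannot have different finite indices.

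The embeddings in~\cite{SW} push one hanging surface across a branch curve into a neighboring surface of a matching kind. Our first theorem shows that, for the coarse property, one hanging surface is always enough.

\begin{thm}\label{thm:qi}
If the JSJ decomposition of a one-ended hyperbolic group $G$ has a hanging vertex, then $G$ is not quasi-isometrically coHopfian.
\end{thm}

Nothing is assumed about the other vertex groups, and $G$ may have torsion. The theorem applies, for instance, to a closed hyperbolic $3$-manifold with a surface attached along a geodesic. The fundamental group of that space is commensurably coHopfian~\cite[Example~4.4]{SW}, so the two properties differ for hyperbolic groups.

Stark and Woodhouse conjectured that a group with no rigid vertex is never commensurably coHopfian; this is the second assertion of~\cite[Conjecture~1.3]{SW}. We prove it by deciding exactly when one such group virtually embeds in another. Let $\val(G)$ be the largest valence of a two-ended vertex in the JSJ tree of $G$.

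\begin{thm}\label{thm:val}
Let $G_1$ and $G_2$ be one-ended hyperbolic groups whose JSJ decompositions have no rigid vertex. The following are equivalent.
\begin{enumerate}
\item $\val(G_1)\le\val(G_2)$.
\item Some finite-index subgroup of $G_1$ is isomorphic to a quasiconvex subgroup of infinite index in $G_2$.
\item $G_1$ quasi-isometrically embeds in $G_2$.
\end{enumerate}
In particular, neither group is commensurably coHopfian.
\end{thm}

When hanging and rigid vertices are both present, the examples in~\cite[Section~4]{SW} show that a group may or may not be commensurably coHopfian. We prove that no effective criterion separates the two cases, even for groups with many finite covers.

\begin{thm}\label{thm:undec}
There is no algorithm that decides, from a finite presentation of a torsion-free, one-ended, virtually special hyperbolic group, whether the group is commensurably coHopfian. Moreover, there are two such groups with isomorphic Cayley graphs, exactly one of which is commensurably coHopfian.
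\end{thm}

The earlier example showing that this property is not a quasi-isometry invariant, due to Cornulier~\cite[Example~1.5]{SW}, is not hyperbolic.

We do not treat groups without hanging vertices, which are the subject of the first assertion of~\cite[Conjecture~1.3]{SW}. We expect that Theorem~\ref{thm:qi} has a converse.

\begin{conj}\label{conj}
If the JSJ decomposition of a one-ended hyperbolic group has no hanging vertex, then the group is quasi-isometrically coHopfian.
\end{conj}

\subsection*{Sources of the methods}

To prove Theorem~\ref{thm:qi} we reroute the hanging surface through the rigid vertices. The main step is to construct a quasi-arc in $\p G$ that passes through cut pairs of every prescribed type, at every location and scale. We build on the quasi-arcs of Tukia~\cite{Tukia} and Mackay~\cite{Mackay}. Such arcs were used to find quasi-planes by Bonk--Kleiner~\cite{BK}, and were made to avoid obstacles by Mackay--Sisto~\cite{MS}. Matching the old surface with the new one is a version of the flexibility found by Behrstock--Neumann~\cite{BN} and refined by Cashen--Martin~\cite{CM}.

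The embeddings in Theorems~\ref{thm:val} and~\ref{thm:undec} develop the covering construction of~\cite{SW}, and the Euler characteristic count in Claim~\ref{claim:area} is modeled on~\cite[Proposition~4.5]{SW}. Twisted double covers of coset graphs, which we use in Section~\ref{sec:mixed}, appear in work of de la Salle--Tessera~\cite{dlST}. Using manifold subgroups to detect a combinatorial pattern follows Kapovich--Kleiner~\cite{KK00}.

\subsection{Summary}

The results are arranged below according to the JSJ decomposition.

\vskip.1in
\begin{center}\small
\begin{tabular}{|c||c|c|c|}
\hline
 & No rigid & Hanging and & No hanging\\
 & vertex & rigid vertices & vertex\\
\hline
Quasi-isometrically & Never & Never & Conjecture~\ref{conj}\\
coHopfian & (Theorem~\ref{thm:qi}) & (Theorem~\ref{thm:qi}) & \\
\hline
Commensurably & Never & Undecidable & Not treated\\
coHopfian & (Theorem~\ref{thm:val}) & (Theorem~\ref{thm:undec}) & here\\
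\hline
\end{tabular}
\end{center}
\vskip.1in

Sections~\ref{sec:qi}, \ref{sec:val} and~\ref{sec:mixed} prove Theorems~\ref{thm:qi}, \ref{thm:val} and~\ref{thm:undec}, respectively.

\section{Groups with a hanging surface are not quasi-isometrically coHopfian}\label{sec:qi}

Let $G$ be as in Theorem~\ref{thm:qi}. Give $Z=\p G$ a visual metric $d(x,y)\asymp a^{-(x|y)_o}$. The symbols $\lesssim$ and $\asymp$ hide multiplicative constants that are independent of the points, sets and scales under discussion.

The space $Z$ is doubling and has no cut point~\cite{Bowditch,Swarup}. It is \emph{$L$-linearly connected} for some $L\ge1$: any two points $x,y$ lie in an arc of diameter at most $Ld(x,y)$~\cite{BK}. Every ball $B(x,r)$ with $r\le\diam Z$ is \emph{magnified} by some $g\in G$. This means that $d(gy,gz)\asymp d(y,z)/r$ on the ball, and that its image contains a ball of definite radius about $gx$~\cite[Section~3]{BourdonKleiner}.

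An arc $\gamma$ is a \emph{$\lambda$-quasi-arc} if $\diam\gamma[x,y]\le\lambda d(x,y)$ for all $x,y\in\gamma$. The $\lambda$-quasi-arcs in $Z$ have uniformly quasisymmetric parametrizations by $[0,1]$~\cite{TV}. An arc $\gamma'$ \emph{$\iota$-follows} $\gamma$ if there is a map $\pi:\gamma'\to\gamma$, not necessarily continuous, such that each subarc $\gamma'[x,y]$ lies within $\iota$ of $\gamma[\pi x,\pi y]$. This relation is transitive, and the constants add.

\begin{thm}[{\cite{Tukia}, \cite[Theorem~1.1]{Mackay}}]\label{thm:tukia}
For each complete, doubling, linearly connected metric space there are $\lambda\ge1$ and $\alpha>0$ with the following property. For every $\iota>0$, every arc is $\iota$-followed by an arc $\gamma$ with the same endpoints such that $\diam\gamma[x,y]\le\lambda d(x,y)$ whenever $d(x,y)\le\alpha\iota$.
\end{thm}

Here it is enough for linear connectivity to hold with continua in place of arcs.

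\subsection*{The necklace}

A \emph{bead} is a closed set $H\subset Z$ with nonempty interior whose frontier consists of two points, called its \emph{ends}. Since $Z$ is locally connected and has no cut point, each component of $\inte H$ accumulates at both ends. Hence $H$ is connected. It is also linearly connected, because an arc with endpoints in $H$ that leaves $H$ must pass through both ends. An arc \emph{across} $H$ is an arc in $H$ joining the ends. If an arc meets $\inte H$ and has its endpoints outside $\inte H$, then it intersects $H$ in a single arc across $H$. We say that it \emph{traverses} $H$. When the arc is directed and the ends are ordered, we also require the ends to be met in order.

In a splitting of $G$ over two-ended subgroups, each oriented edge $e$ of the Bass--Serre tree determines a bead $Z_e$. It is the limit set of the side to which $e$ points, and its ends are the two points of $\p G_e$. Fix a hanging vertex $v$ of the JSJ tree. A \emph{half-space} is a $G$-translate of $Z_e$, for an edge $e$ leaving $v$, together with an ordering of its ends. Its \emph{type} is its $G$-orbit. There are finitely many types. The set $\p G_v$ is a cyclically ordered Cantor set, and $Z$ is the necklace obtained by filling its gaps with the pairwise disjoint sets $Z_e$. See~\cite{Bowditch} for these facts.

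A finite-index subgroup of $G_v$ is the fundamental group of a compact orientable surface. The universal cover of a trivalent spine of this surface is a planar tree that is quasi-isometrically embedded in $G$. Its boundary is $\p G_v$, and its complementary regions correspond to the gaps. Cut the tree at an edge and label the vertices of one half by finite binary words, so that its boundary points are the infinite words in lexicographic order.

For a word $w$, let $H_w$ be the half-space with ends $w01^\infty$ and $w10^\infty$. Let $N_w$ be the interval from $w0^\infty$ to $w1^\infty$ in $\p G_v$, together with the half-spaces that fill its gaps. Then $N_w$ is a bead, and
\[N_w=N_{w0}\cup H_w\cup N_{w1}.\]
Put $N=N_\emptyset$. Every arc across $N$ contains $N\cap\p G_v$ and traverses each $H_w$.

Let $r_w$ be the distance between the ends of $N_w$. Two boundary points of the tree that diverge at the vertex $w$ are at distance $\asymp a^{-d(o,w)}$. So the ends of $H_w$ are at distance $\asymp r_w$, and for some $\theta<1$,
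\begin{equation}\label{eq:decay}
r_{w0}\asymp r_{w1}\asymp r_w,\qquad r_{ww'}\lesssim\theta^{|w'|}r_w.
\end{equation}

\begin{lemma}\label{lem:similar}
The diameter of a half-space $H\subset N$ is comparable to the distance between its ends. If $H,H'\subset N$ have the same type, then some $g\in G$ takes $H$ to $H'$, respects the order of the ends, and satisfies
\[d(gx,gy)\asymp\frac{\diam H'}{\diam H}\,d(x,y)\qquad\text{for all }x,y\in H.\]
\end{lemma}

\begin{proof}
Let $\ell_H$ be a geodesic joining the ends of $H$, and let $o_H$ be a point of $\ell_H$ nearest to $o$. Fix $\eta\in Z-N$. A geodesic from $\eta$ to $x\in H$ passes near $\ell_H$, since the edge group coarsely separates the Cayley graph. It lies near the union of the rays $[o,\eta)$ and $[o,x)$, and the first ray diverges uniformly from all geodesics with ends in $N$. So $[o,x)$ passes uniformly near $\ell_H$, and hence near $o_H$. Therefore
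\[(x|y)_o=d(o,o_H)+(x|y)_{o_H}+O(1)\qquad\text{for }x,y\in H.\]
The Gromov product of the two ends at $o_H$ is bounded, which gives the first assertion. The stabilizer of $H$ and its ends is cocompact on $\ell_H$. We can therefore choose $g$ so that $d(go_H,o_{H'})$ is bounded, which gives the second.
\end{proof}

It follows that $\diam H_w\asymp\diam N_w\asymp r_w$.

\subsection*{Detours}

A \emph{detour} of an arc $\gamma$ in a set $W$ is an arc obtained by replacing a subarc of $\gamma$ contained in $W$ with an arc contained in $W$.

We use two classical facts about Peano continua~\cite{Whyburn31}, \cite[Chapter~IV]{Whyburn}. First, if there is no cut point, then any two disjoint closed sets with more than one point each are joined by two disjoint arcs. Second, a circle in a Peano continuum $Y$ lies in a \emph{cyclic element} $Y_0$. This is a Peano subcontinuum without cut points; the components of $Y-Y_0$ have one frontier point each, and their diameters tend to zero.

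\begin{lemma}\label{lem:detour}
Let $\gamma\subset Z$ be a directed arc, and let $W$ be a neighborhood of an interior point $x$ of $\gamma$. For each type, some detour of $\gamma$ in $W$ traverses a half-space $H\subset W$ of that type.
\end{lemma}

\begin{proof}
Let $B=H_\emptyset$, and let $A$ be the bead $Z-\inte B$. Every nonempty open set contains a translate of $A$, by the north--south dynamics of loxodromic elements. We first find a detour through some translate of $A$.

Choose a neighborhood $U\subset W$ of $x$ that is a Peano continuum. Take it small enough that it misses the endpoints of $\gamma$, and that any subarc of $\gamma$ with endpoints in $U$ lies in $W$. Close $\gamma$ up to a circle $C$ by adding an abstract arc. Let $Y_0$ be the cyclic element of $Y=U\cup C$ that contains $C$.

No component of $Y-Y_0$ lies in $\inte U$, since its frontier would then be a cut point of $Z$. So only finitely many components meet a small ball about $x$. Their closures meet $C$ in finitely many points. Hence some point of $\gamma\cap\inte U$ has a neighborhood in $Z$ that is contained in $Y_0\cap U$. Choose a translate $gA$ in this neighborhood.

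If $\gamma$ meets the interior of $gA$, then it already traverses $gA$. Otherwise, replace $gA$ by a translate in its interior, which is disjoint from $\gamma$. There are two disjoint arcs in $Y_0$ from $gA$ to $C$, and we may assume that their interiors miss both sets. They lie in $U$ and begin at the two ends of $gA$. Together with an arc across $gA$, they give the detour.

It remains to control the direction. The space $Z$ is not a circle and has no cut point, so it contains a theta-curve. By the first part, we may assume that each of the three edges traverses two translates of $A$, and that all six are disjoint. Direct the edges away from one vertex. Two of the edges cross their first translates in the same direction, relative to a fixed ordering of the ends of $A$. So the circle formed by these two edges crosses one translate forward and another backward. Delete from this circle the interior of a third translate, and apply an element of $G$. We obtain an arc $\beta$ across $B$ that traverses translates of $A$ in both directions.

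An arc across $A$ traverses all half-spaces at $v$ other than $B$, and these include a translate of $B$. We can therefore splice a translate of $\beta$ into our detour. The new detour crosses translates of $A$ in both directions, so it traverses half-spaces of every type.
\end{proof}

\begin{lemma}\label{lem:uniform}
For each $\lambda\ge1$ there is $c\in(0,1]$ with the following property. Let $\gamma$ be a directed $\lambda$-quasi-arc, let $x\in\gamma$, and suppose that the endpoints of $\gamma$ lie outside $B(x,r)$. For each type, some detour $\gamma'$ of $\gamma$ in $B(x,r)$ traverses a half-space $H\subset B(x,r)$ of that type, and the two components of $\gamma'-\inte H$ are at distance at least $cr$.
\end{lemma}

\begin{proof}
Suppose that the assertion fails for a fixed type, for $(\gamma_n,x_n,r_n)$, and for $c=1/n$. Let $\gamma_n^0$ be the subarc of $\gamma_n$ that runs from $x_n$ in each direction until it first reaches distance $r_n/2$. Let $g_n$ magnify $B(x_n,r_n)$. The arcs $g_n\gamma_n^0$ are uniform quasi-arcs of definite size. After passing to a subsequence, their quasisymmetric parametrizations converge uniformly to an arc $\gamma_\infty$, and $g_nx_n$ converges to an interior point.

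Choose a neighborhood $W$ of this point whose closure lies well inside the image under $g_n$ of $B_n=B(x_n,r_n/10\lambda)$ for all large $n$. Lemma~\ref{lem:detour} gives a detour of $\gamma_\infty$ in $W$ through a half-space $H$. The parts of this detour before and after $H$ are disjoint compact sets, at distance $2\eta>0$, say.

For large $n$, connect the inserted arc to the corresponding points of $g_n\gamma_n^0$ by arcs whose diameters tend to zero. This gives a path whose parts before and after $H$ are at distance at least $\eta$. Apply $g_n^{-1}$ and restore the two tails of $\gamma_n$. Then erase loops in each part, stopping it at its first point in $g_n^{-1}H$. The inserted arc lies in $B_n$. The deleted subarc has its endpoints in $B_n$, so it lies in $B(x_n,r_n)$.

The tails stay at distance at least $r_n/2\lambda$ from $x_n$. A subarc of $\gamma_n$ from one tail to the other side of the detour contains both an endpoint of $\gamma_n^0$ and a point of $B_n$. So each tail is at distance at least $r_n/3\lambda$ from the opposite part. Thus the two parts are at distance $\gtrsim\eta r_n$, a contradiction for large $n$.
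\end{proof}

\begin{prop}\label{prop:arc}
There is a quasi-arc $J$ across $N$ such that every subarc of diameter $t$ traverses half-spaces of every type with diameter $\gtrsim t$.
\end{prop}

\begin{proof}
Take $\lambda$ and $\alpha$ from Theorem~\ref{thm:tukia} for the space $N$, and take $c$ from Lemma~\ref{lem:uniform}. Put $t_n=\delta^n$ and $\iota_n=40\lambda t_n/\alpha$. Choose $\delta>0$ so small that
\[\eps_n:=\sum_{m>n}(\iota_m+2t_m)<\frac{ct_n}{3L}.\]
List the types periodically as $\tau_1,\tau_2,\dots$. Let $J_0'$ be any arc across $N$. Given $J'_{n-1}$, let $J_n\subset N$ be the arc given by Theorem~\ref{thm:tukia} with $\iota=\iota_n$. We obtain $J_n'$ from $J_n$ as follows.

Travel along $J_n$, marking a point each time the distance from the previous mark first reaches $10\lambda t_n$. Cut at every second mark. This divides $J_n$ into subarcs $\gamma_i$ of diameter at most $40\lambda t_n$, each of which is a $\lambda$-quasi-arc. Except possibly for the last, each $\gamma_i$ contains a point $x_i$ at distance $10\lambda t_n$ from both of its endpoints. The rest of $J_n$ is at distance at least $10t_n$ from $x_i$. Apply Lemma~\ref{lem:uniform} to each $\gamma_i$, in $B(x_i,t_n)$ and with type $\tau_n$. Call the resulting arc $J_n'$ and the half-spaces $H^i$. These balls miss the ends of $N$, so $J_n'$ and all the $H^i$ lie in $N$. The arc $J_n'$ $2t_n$-follows $J_n$.

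The two components of $J_n'-\inte H^i$ are at distance at least $ct_n$. Indeed, take one point in each. If both lie in the modified $\gamma_i$, use Lemma~\ref{lem:uniform}. If not, and one lies in a ball $B(x_j,t_n)$, then their distance is at least $8t_n$. In the remaining case both lie on $J_n$. The subarc between them then has diameter at least $9\lambda t_n$, so their distance is at least $9t_n$.

Let $K$ be a Hausdorff limit of a subsequence of $(J_n)$. It is a continuum containing the ends of $N$, and it lies within $\eps_n$ of $J_n'$ for every $n$. We check that $K$ is linearly connected. Let $x,y\in K$ with $t_{n+1}<d(x,y)\le t_n$, and approximate them by points $x_m,y_m\in J_m$. Since $J_m$ $3t_n$-follows $J_n$, the subarc $J_m[x_m,y_m]$ has diameter at most $14\lambda t_n$ for large $m$. A Hausdorff limit of these subarcs joins $x$ to $y$ in $K$ and has diameter $\lesssim d(x,y)$. By Theorem~\ref{thm:tukia}, $K$ contains a quasi-arc $J$ across $N$.

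Fix $n$ and $i$. A point outside $\inte H^i$ that is within $\eps_n$ of $H^i$ is within $L\eps_n$ of one of its ends. So $J-\inte H^i$ lies in the $L\eps_n$-neighborhoods of the two components of $J_n'-\inte H^i$. These neighborhoods are disjoint, and each contains one endpoint of $J$. Hence $J$ traverses $H^i$ in the same direction as $J_n'$. Also $ct_n\le\diam H^i\le2t_n$.

For the same reason, each component of $J-\bigcup_i\inte H^i$ lies near a single component of $J_n'-\bigcup_i\inte H^i$, and so has diameter $\lesssim t_n$. Thus every subarc of $J$ whose diameter exceeds a fixed multiple of $t_n$ traverses some $H^i$. The types recur periodically, so the proposition follows.
\end{proof}

\subsection*{The embedding}

\begin{proof}[Proof of Theorem~\ref{thm:qi}]
Let $J$ be given by Proposition~\ref{prop:arc}. The bead $N$ is not an arc, since it contains a translate of a circle in $Z$. Fix $\eps>0$ so that $N$ does not lie in the $\eps$-neighborhood of $J$. We construct a quasisymmetric embedding $f:Z\to Z$ that is the identity outside $N$ and maps $N$ into $N$ and into this neighborhood.

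Fix a large integer $m$, and call $N_w$ a \emph{cell} if $m$ divides $|w|$. Each cell is a chain of $2^m$ subcells alternating with $2^m-1$ half-spaces. We call these its \emph{pieces}.

\begin{claim}\label{claim:match}
There are subarcs $J_w\subset J$, one for each cell, and half-spaces $H'_u$, one for each word $u$, with the following properties.
\begin{enumerate}
\item $J_\emptyset=J$. Each $H'_u$ has the type of $H_u$ and has diameter less than $\eps$. The arc $J_w$ is the concatenation, in order, of the arcs $J_{w'}$ and the arcs across the $H'_u$ that correspond to the pieces of $N_w$.
\item Each arc in this concatenation has diameter $\gtrsim\diam J_w$, and each $J_{w'}$ has diameter at most $\frac12\diam J_w$.
\item Put $\rho_w=\diam J_w/r_w$. If $N_w$ is the largest cell with a given end, then $\rho_w/2\le\rho_{w'}\le\rho_w$ for every cell $N_{w'}$ with that end.
\end{enumerate}
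\end{claim}

\begin{proof}[Proof of Claim.]
Suppose that $J_w$ has been chosen. Let $N_{\bar w}$ be the largest cell with the same first end as $N_w$, and put $s=\rho_{\bar w}\,r_{w0^m}$. We have $\rho_w\le\rho_{\bar w}\le2\rho_w$. So if $m$ is large, \eqref{eq:decay} gives
\[\diam J_w\lesssim s\le\tfrac1{10}\diam J_w.\]
Consider the points $y\in J_w$ for which the initial segment ending at $y$ has diameter between $s/2$ and $s$. They form a subarc of diameter at least $s/2$. Use Proposition~\ref{prop:arc} to choose the first half-space in this subarc. This gives (3) at the first end. Choose the last half-space in the same way. All other ends of subcells are new, so (3) imposes no further condition.

The arc remaining between these two half-spaces has diameter at least $\frac45\diam J_w$. Using a fixed quasisymmetric parametrization of $J$, divide it into $2^{m+1}-5$ parts of equal parameter length. Choose one of the other $2^m-3$ half-spaces in each even-numbered part. Every middle arc $J_{w'}$ then contains one part and lies in three consecutive parts. This gives (2) when $m$ is large.

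Finally, in each choice we may apply Proposition~\ref{prop:arc} to a subarc that is smaller by a fixed factor. Lemma~\ref{lem:similar} then ensures that $\diam H'_u<\eps$.
\end{proof}

From now on constants may depend on $m$ and $\eps$. By (2) and \eqref{eq:decay}, the number $\rho_w$ changes by a bounded factor from a cell to a subcell. The half-spaces $H'_u$ are pairwise disjoint, since they are connected and meet $J$ in disjoint arcs that contain their ends.

Define $f$ to be the identity outside $N$. On $H_u$, let $f$ be the group element $H_u\to H'_u$ from Lemma~\ref{lem:similar}. Send the point of $\p G_v$ with address $\omega$ to the point in the intersection of the arcs $J_w$, over the prefixes $w$ of $\omega$. These definitions agree at the ends of the half-spaces, and $f$ is injective. By Lemma~\ref{lem:similar}, $\diam f(N_w)\asymp\diam J_w$.

Both $N$ and $f(N)$ are subsets of the union of $J$ with a disjoint family of half-spaces traversed by $J$. In either set, suppose that $x$ and $y$ do not lie in the same member of the family, and that $z\in J$ lies between them in the order along $J$. Then
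\begin{equation}\label{eq:between}
d(x,z)+d(z,y)\lesssim d(x,y).
\end{equation}
To see this, join $x$ to $y$ by an arc of diameter at most $Ld(x,y)$. If $x$ is interior to a member of the family, let $\bar x$ be an end through which the arc leaves it; otherwise put $\bar x=x$. Define $\bar y$ likewise. Then $z\in J[\bar x,\bar y]$, and $J$ is a quasi-arc.

For $x\in N$ and $t>0$, let $\rho(x,t)=\rho_w$, where $N_w$ is the smallest cell containing $x$ with $r_w\ge t$. If there is no such cell, or if $x\notin N$, put $\rho(x,t)=\rho_\emptyset$.

\begin{claim}\label{claim:scale}
For all distinct $x,y\in Z$, we have $d(fx,fy)\asymp\rho(x,t)\,t$, where $t=d(x,y)$.
\end{claim}

\begin{proof}[Proof of Claim.]
First let $p$ be an end of a cell $N_w$, and let $x\in N_w$. We show that
\begin{equation}\label{eq:end}
d(fx,fp)\asymp\rho_w\,d(x,p),\qquad\rho(x,t)\asymp\rho_w\ \text{ if }\ d(x,p)\lesssim t\lesssim r_w.
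\end{equation}
For $x=p$ this follows from (3). Otherwise let $N_{w'}$ be the smallest cell with end $p$ that contains $x$. A whole subcell lies between $p$ and $x$. So \eqref{eq:between} gives $d(x,p)\asymp r_{w'}$ and $d(fx,fp)\asymp\diam J_{w'}$. The cell defining $\rho(x,t)$ is within a bounded number of generations of a cell with end $p$. Both assertions now follow from (3).

Suppose that $x,y\in N$, and let $N_w$ be the smallest cell containing both. There are three cases.
\begin{itemize}
\item If both lie in one half-space among the pieces of $N_w$, then Lemma~\ref{lem:similar} gives $d(fx,fy)\asymp\rho_wt$.
\item If they lie in adjacent pieces with common end $p$, then $t\asymp d(x,p)+d(p,y)$ by \eqref{eq:between}, and the same holds for the images. By Lemma~\ref{lem:similar} and \eqref{eq:end}, $f$ multiplies both terms by $\asymp\rho_w$.
\item If a whole piece lies between them, then \eqref{eq:between} gives $t\asymp r_w$ and $d(fx,fy)\asymp\diam J_w$.
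\end{itemize}
In each case $\rho(x,t)\asymp\rho_w$. This holds because $t\asymp r_w$, or because $N_w$ is the smallest cell containing $x$, or by \eqref{eq:end}.

If exactly one of $x,y$ lies in $N$, then linear connectivity shows that $t$ is comparable to the minimum of $d(x,p)+d(p,y)$ over the two ends $p$ of $N$. The same holds for the images. So \eqref{eq:end} gives $d(fx,fy)\asymp t$ and $\rho(x,t)\asymp1$. The case $x,y\notin N$ is immediate.
\end{proof}

The diameters of the arcs $J_w$ decrease along nested cells. Hence $\rho(x,t)\,t\lesssim\rho(x,t')\,t'$ whenever $t\le t'$, and $\rho(x,t)\,t\to0$ as $t\to0$. So $f$ is an embedding, and $d(x,y)\le d(x,z)$ implies $d(fx,fy)\lesssim d(fx,fz)$. Since $Z$ is connected and doubling, $f$ is quasisymmetric with a power gauge~\cite[Chapters~10 and~11]{Heinonen}. It is therefore the boundary map of a quasi-isometric embedding $G\to G$~\cite[Sections~7 and~8]{BS}. That embedding is not a quasi-isometry, because $f$ is not onto.
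\end{proof}

\section{Groups without rigid vertices are not commensurably coHopfian}\label{sec:val}

A \emph{surface amalgam} is a connected complex built from finitely many circles and compact orientable surfaces of positive genus. Each boundary curve is glued homeomorphically to a circle, and each circle receives at least three boundary curves, called its \emph{sides}. We give each surface a hyperbolic metric with geodesic boundary curves of length one, so that the amalgam is locally $\mathrm{CAT}(-1)$.

\begin{lemma}\label{lem:reduce}
A one-ended hyperbolic group $G$ with no rigid vertex has a finite-index subgroup that is the fundamental group of a surface amalgam. The largest number of sides at a circle is $\val(G)$.
\end{lemma}

\begin{proof}
The vertex groups are virtually free, so $G$ has a quasiconvex hierarchy. Hence $G$ is virtually special~\cite{Wise21}, and its quasiconvex subgroups are separable~\cite{HW}. In each hanging vertex group, choose a finite-index subgroup that is the fundamental group of an orientable surface of positive genus. In each two-ended vertex group, choose an infinite cyclic subgroup that fixes all incident edges of the JSJ tree. By separability, some normal subgroup of finite index meets each vertex group inside the chosen subgroup. Its action on the tree gives the amalgam. A circle with one side would contradict one-endedness, and a circle with two sides would contradict the maximality of the hanging vertices.
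\end{proof}

\begin{lemma}[{\cite[Lemma~3.2]{Neumann}}]\label{lem:neumann}
Let $P$ be a compact connected orientable surface of positive genus, and prescribe a partition of $n$ for each boundary curve. These partitions are the boundary degrees of a connected $n$-sheeted cover if and only if the total number of parts has the parity of $n\chi(P)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:val}]
By Lemma~\ref{lem:reduce}, we may assume that $G_1=\pi_1X$ and $G_2=\pi_1Y$ for surface amalgams $X$ and $Y$. Clearly (2) implies (3).

Assume (3), so that $\p G_1$ embeds in $\p G_2$. The ends of a lift of a circle with $k$ sides are joined by $k$ arcs with disjoint interiors. To prove (1), it therefore suffices to show that two points $\xi,\eta\in\p G_2$ are joined by at most $\val(G_2)$ such arcs. Suppose that the geodesic from $\xi$ to $\eta$ enters the interior of a lift of a surface. Then $\xi$ and $\eta$ lie in no common half-space of the corresponding necklace. So two points of its Cantor set separate them, and there are at most two arcs. Otherwise the geodesic is a lift of a circle. Each arc then lies in the bead beyond one side, and it contains the Cantor set of the adjacent surface. So there is at most one arc for each side.

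Now assume (1). Orient all the circles and surfaces. When a boundary curve of an oriented surface covers an oriented circle, call the curve \emph{positive} if the orientations agree and \emph{negative} otherwise.

Let $D$ be an integer, to be chosen below. By Lemma~\ref{lem:neumann}, each surface $S$ of $X$ has a connected cover $S'$ of degree $4D$ with four curves of degree $D$ over each boundary curve. These covers glue to a cover $X'\to X$ with four circles over each circle. Give two of the four the lifted orientation and the other two the opposite one. Then $S'$ has two positive and two negative curves over each boundary curve $\beta$ of $S$.

Let $c_0$ be a circle of $Y$ with $k_0=\val(G_2)$ sides, and put $u=(k_0-1)(k_0-2)$. For each circle of $X$, choose an injection $\beta\mapsto\sigma(\beta)$ from its sides to the sides of $c_0$.

\begin{claim}\label{claim:surface}
For a suitable $D$, and for each $S$, there is a connected oriented surface $T_S$ with $\chi(T_S)=\chi(S')$ and a locally injective map $T_S\to Y$. Its boundary consists of two positive and two negative curves for each $\beta\subset\p S$, each covering the side $\sigma(\beta)$ with degree $u$.
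\end{claim}

\begin{proof}[Proof of Claim.]
Put $n=D\chi(S)/\chi(Y)$. For a side $\sigma$ in $Y$, let $n_\sigma$ be the number of curves $\beta\subset\p S$ with $\sigma(\beta)=\sigma$. For distinct sides $\sigma,\tau$ of a circle with $k$ sides, put
\[m(\sigma,\tau)=\frac n{k-1}-u\left(\frac{n_\sigma+n_\tau}{k-2}-\frac{\sum_{\sigma'}n_{\sigma'}}{(k-1)(k-2)}\right),\]
where $\sigma'$ runs over the sides of that circle. The term in parentheses vanishes unless the circle is $c_0$. Choose $D$ large and divisible enough that, for all $S$, these numbers are positive integers. They are symmetric in $\sigma$ and $\tau$, and
\[\sum_{\tau\ne\sigma}m(\sigma,\tau)+un_\sigma=n.\]

For each surface $P$ of $Y$, take a connected cover of degree $2n$ with the following boundary. Over each side $\sigma$, it has two curves of degree $m(\sigma,\tau)$ for every $\tau\neq\sigma$ at the same circle, and $2n_\sigma$ curves of degree $u$. The number of curves is even, so Lemma~\ref{lem:neumann} provides this cover. Take two copies of it with opposite orientations. Over each side, the curves of one copy are positive and those of the other are negative.

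For every ordered pair $(\sigma,\tau)$, glue the two positive curves over $\sigma$ assigned to $\tau$ to the two negative curves over $\tau$ assigned to $\sigma$. The result $T_S$ is oriented. Its map to $Y$ is locally injective, because $\sigma\ne\tau$. Since $k\ge3$, these gluings connect all the copies incident to any one circle, so $T_S$ is connected. Finally, $\chi(T_S)=4n\chi(Y)=\chi(S')$.
\end{proof}

By the classification of surfaces, there is an orientation-preserving homeomorphism $S'\to T_S$. We can choose it to take the four curves over $\beta$ to the four curves assigned to $\beta$, preserving signs. Map each circle of $X'$ to $c_0$ by an orientation-preserving cover of degree $u$. After an isotopy near the boundary curves, these maps fit together to give $X'\to Y$.

This map takes distinct sides of each circle of $X'$ to distinct sides of $c_0$. So it is a local isometry for the pulled-back metric, and it lifts to an isometric embedding of universal covers~\cite[II.4.14]{BH}. Along a gluing curve inside $T_S$, only two of at least three sides are used. The image of the embedding misses everything beyond an unused side. Thus $\pi_1X'$ embeds in $G_2$ as a quasiconvex subgroup of infinite index.
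\end{proof}

\section{Undecidability for mixed JSJ decompositions}\label{sec:mixed}

Let $\Gamma$ be a torsion-free $C'(1/6)$ group. It is hyperbolic, has cohomological dimension at most two, and is virtually special~\cite{Wise04,Agol}. Fix generators $s_1,\dots,s_k$ and further elements $h_1,\dots,h_k$. We assume that the $2k$ elements $s_i^{\pm1}$ are distinct, and that the $2k$ elements $h_i^{\pm1}$ are distinct. For $b\in(\Z/2)^k$, consider the system
\begin{equation}\label{eq:system}
\psi(gh_i)=\psi(g)+b_i\qquad(g\in\Gamma,\ 1\le i\le k)
\end{equation}
in an unknown function $\psi:\Gamma\to\Z/2$. A solution is \emph{periodic} if it is invariant under left translation by a finite-index subgroup.

Let $M$ be a closed hyperbolic $3$-manifold, and put $A=\pi_1M$. Choose a malnormal quasiconvex free subgroup $F\le A$ with basis $z,x_1,y_1,\dots,x_k,y_k$; see~\cite{Kapovich99}. Take three copies $A^*,A^0,A^1$ of $A$. Let $R_b$ be the quotient of $\Gamma*A^**A^0*A^1$ by the relations
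\begin{equation}\label{eq:wires}
s_i^{-1}x_i^*s_i=y_i^*,\qquad h_i^{-1}x_i^\nu h_i=y_i^{\nu+b_i}\quad(\nu\in\Z/2),
\end{equation}
together with $z^*=z^0=z^1$. We write $z$ for this common element.

Let $R^1$ and $R^2$ be copies of $R_0$, and let $R^3$ be a copy of $R_b$. Write $z_j$ for the copy of $z$ in $R^j$. Define
\[\Lambda_b=\big\la R^1,R^2,R^3,\,c,\,p_j,q_j\ \big|\ c=[p_j,q_j]\,z_j^{(-1)^j},\ \ j=1,2,3\big\ra.\]
Thus we take three copies $S_j$ of a surface $S$ of genus one with two boundary curves. They share one boundary curve $c$, and the other boundary curve of $S_j$ is attached to $R^j$.

\begin{prop}\label{prop:mixed}
The group $\Lambda_b$ is torsion-free, one-ended, hyperbolic and virtually special. If \eqref{eq:system} has a solution, then $\Lambda_b$ and $\Lambda_0$ have isomorphic Cayley graphs. The group $\Lambda_b$ fails to be commensurably coHopfian if and only if \eqref{eq:system} has a periodic solution.
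\end{prop}

\subsection*{The rigid pieces}

We use the following form of the combination theorem~\cite{BF,Kapovich01}. A finite acylindrical graph of hyperbolic groups with quasiconvex edge groups has hyperbolic fundamental group, in which the vertex groups are quasiconvex. This group is virtually special if the vertex groups are~\cite{Wise21}.

A \emph{sheet} of $R_b$ is a conjugate of $A^*$, $A^0$ or $A^1$. A \emph{line} is a conjugate of $\la z\ra$ or of some $\la x_i^\nu\ra$, with $\nu\in\{*,0,1\}$. The \emph{incidence graph} has the sheets and lines as vertices, and has an edge for each inclusion of a line in a sheet.

\begin{lemma}\label{lem:sheets}
The group $R_b$ is torsion-free, one-ended, hyperbolic and virtually special. Moreover, the following hold.
\begin{enumerate}
\item A subgroup isomorphic to a closed hyperbolic $3$-manifold group has finite index in a unique sheet.
\item Lines are maximal cyclic subgroups, and two distinct sheets meet trivially or in a line. The conjugates of $\la z\ra$ have valence three, and all other lines have valence two. The lines in $A^\nu$ are generated by the $A^\nu$-conjugates of the basis elements of $F$.
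\item The incidence graph is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be the free product of $\Gamma$ with the free group on $z$ and the $x_i^\nu$. The kernel $U$ of the retraction $C\to\Gamma$ is free on the set $\mathcal L$ of $\Gamma$-conjugates of these letters. Use \eqref{eq:wires} to regard the $y_i^\nu$ as members of $\mathcal L$. For $v=(g,\nu)$, let $\mathcal L(v)$ be the set of conjugates by $g\in\Gamma$ of $z$, the $x_i^\nu$ and the $y_i^\nu$. It has $2k+1$ members. Let $F_v$ be the subgroup they generate.

The letter $gzg^{-1}$ lies in the three sets $\mathcal L(g,\nu)$. The letter $gx_i^*g^{-1}$ lies in the sets indexed by $(g,*)$ and $(gs_i,*)$. For $\nu\in\Z/2$, the letter $gx_i^\nu g^{-1}$ lies in the sets indexed by $(g,\nu)$ and $(gh_i,\nu+b_i)$. By our assumption on the $s_i$ and $h_i$, two of these sets share at most one letter.

The group $R_b$ is obtained by amalgamating $C$ with the three groups $A^\nu$, identifying $F$ with $F_{(1,\nu)}$. The groups $F_v$ are finitely generated and act freely on the Bass--Serre tree of the free product $C$, so they are undistorted in $C$. Since $F$ is malnormal in $A$, a nontrivial element fixes at most one edge at each sheet vertex of the Bass--Serre tree of $R_b$. So the splitting is acylindrical, and the combination theorem applies.

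For (1), infinite-index subgroups of a closed aspherical $3$-manifold group have cohomological dimension at most two~\cite{Strebel}. If such a group acted on a tree with free edge stabilizers and no fixed vertex, it would itself have dimension at most two. So it fixes a vertex. This must be a sheet vertex, since $C$ has dimension at most two. The index is finite by~\cite{Strebel}, and the sheet is unique because the edge groups are free.

For (2), two distinct sheets that meet nontrivially are adjacent to a common central vertex. After conjugating, we may take its stabilizer to be $C$. The edges at this vertex correspond to pairs $(v,uF_v)$ with $u\in U$. The edge group $uF_vu^{-1}$ stabilizes the subtree spanned by $uF_v$ in the Cayley tree of $(U,\mathcal L)$. A nontrivial element of two edge groups has its axis in both subtrees. This axis is labeled by the single letter common to the two sets $\mathcal L(v)$, so the intersection is a line. The same description shows that a letter lies in exactly one sheet for each set $\mathcal L(v)$ containing it. This gives the valences and the lines in each sheet. A root of a letter preserves the fixed set of that letter, and so lies in $C$, where the letter generates a free factor. Thus lines are maximal cyclic.

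For (3), the sheets $gA^\nu g^{-1}$ with $g\in\Gamma$ lie in one component, because the $s_i$ generate $\Gamma$. This component is preserved by $\Gamma$ and by each $A^\nu$, and it meets every orbit. So it is the whole graph.

Finally, in an action on a tree with trivial edge stabilizers, each sheet fixes a unique vertex. By (3), all sheets fix the same vertex, which is then fixed by $R_b$. So $R_b$ is one-ended.
\end{proof}

Call a coloring of the sheets with three colors \emph{admissible} if the two sheets at each bivalent line have the same color and the three sheets at each trivalent line have different colors. The superscripts give an admissible coloring for $R_0$, and it is $R_0$-invariant.

\begin{lemma}\label{lem:color}
If $R_b$ has an admissible coloring that is invariant under a finite-index subgroup, then \eqref{eq:system} has a periodic solution.
\end{lemma}

\begin{proof}
The sheets $gA^*g^{-1}$ with $g\in\Gamma$ all have the same color. Identify the other two colors with $\Z/2$, and let $\psi(g)$ be the color of $gA^0g^{-1}$. Then $gA^\nu g^{-1}$ has color $\psi(g)+\nu$. The line generated by $gx_i^0g^{-1}$ gives $\psi(g)=\psi(gh_i)+b_i$.
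\end{proof}

\subsection*{Proof of Proposition~\ref{prop:mixed}}

Let $T$ be the Bass--Serre tree of the defining splitting of $\Lambda_b$. It has $R$-vertices, $S$-vertices and $c$-vertices. The first two kinds carry an \emph{index} $j\in\{1,2,3\}$. The boundary subgroups of $S$ form a malnormal family, so no nontrivial element fixes two edges at an $S$-vertex. The combination theorem therefore applies. No vertex group splits freely relative to its incident cyclic edge groups, so $\Lambda_b$ is one-ended~\cite[Theorem~18]{Wilton}.

\begin{claim}\label{claim:flip}
A solution of \eqref{eq:system} gives an isomorphism between Cayley graphs of $\Lambda_b$ and $\Lambda_0$. If the solution is periodic, then the groups are abstractly commensurable.
\end{claim}

\begin{proof}[Proof of Claim.]
Let $\Gamma$ denote the copy in $R^3$. Let $E$ be the group given by all the other generators of $\Lambda_b$, and all the relations that do not involve $\Gamma$. It is independent of $b$. It has an involution that exchanges the copies $A^0$ and $A^1$ in $R^3$ and fixes the remaining generators.

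We have $\Lambda_b=K_b\rtimes\Gamma$, where $K_b$ is generated by copies $E_g$ of $E$, for $g\in\Gamma$, subject to
\[(x_i^*)_g=(y_i^*)_{gs_i},\qquad(x_i^\nu)_g=(y_i^{\nu+b_i})_{gh_i}.\]
Given a solution $\psi$, apply the involution to each $E_g$ with $\psi(g)=1$. By \eqref{eq:system}, this defines an isomorphism $\Theta:K_b\to K_0$.

Generate both groups by the $s_i$ and a finite generating set of $E$ that is invariant under the involution. For $e\in E$ we have $\kappa g\cdot e=\kappa e_g\cdot g$. So $\kappa g\mapsto\Theta(\kappa)g$ is an isomorphism of Cayley graphs. If $\psi$ is invariant under $\Gamma'\le\Gamma$, then $\Theta$ is $\Gamma'$-equivariant, and $K_b\rtimes\Gamma'\cong K_0\rtimes\Gamma'$.
\end{proof}

\begin{claim}\label{claim:fold}
The group $\Lambda_0$ is not commensurably coHopfian.
\end{claim}

\begin{proof}[Proof of Claim.]
We follow~\cite[Example~4.1]{SW}. Let $Y^j$ be the union of $S_j$ with a complex for $R^j$, so that $\Lambda_0$ is the fundamental group of $X=Y^1\cup_cY^2\cup_cY^3$. By Lemma~\ref{lem:neumann}, $Y^j$ has covers $Y^j_3$ and $Y^j_2$, of degrees three and two, with connected surface part and trivial over the complex for $R^j$. We take the preimage of $c$ to be connected in $Y_3^j$ and to have two components in $Y_2^j$. The spaces $Y_3^j$ glue to a three-sheeted cover $X'$ of $X$.

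Choose $j'$ of parity opposite to $j$, and glue $Y^{j'}$ to one copy of $c$ in $Y_2^j$. The surface part of the result has Euler characteristic $-6$ and four boundary curves, as does that of $Y_3^j$. The gluing reverses the orientation of $S_{j'}$, and $z_{j'}$ is attached with the opposite sign from $z_j$. So all three copies of $R_0$ are attached with the same sign, as they are in $Y_3^j$. Thus $Y_3^j$ is homeomorphic to $Y_2^j\cup Y^{j'}$, respecting the orientations of the free curves over $c$.

These homeomorphisms give a new map $X'\to X$. After cutting the surfaces along the gluing curves, it is a covering on each vertex space, and it takes distinct sides at each circle to distinct sides. It therefore induces an embedding of Bass--Serre trees and of fundamental groups. One side is missed at each gluing curve, so the image has infinite index.
\end{proof}

Commensurable coHopficity is a commensurability invariant~\cite[Lemma~1.4]{SW}. So the two claims show that $\Lambda_b$ is not commensurably coHopfian when there is a periodic solution.

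For the converse, assume that there is no periodic solution. Write $\Lambda=\Lambda_b$. Let $\Lambda'\le\Lambda$ have finite index $n$, and let $\varphi:\Lambda'\to\Lambda$ be injective. We show that $\varphi(\Lambda')$ has finite index.

Define the sheets and lines of $\Lambda$ to be the conjugates of those of the $R^j$. Distinct $R$-vertices have trivially intersecting stabilizers. So the incidence graph $I$ of $\Lambda$ has one component for each $R$-vertex. The edges of $T$ at an $R$-vertex correspond to the trivalent lines in its component. Parts (1) and (2) of Lemma~\ref{lem:sheets} remain true in $\Lambda$.

\begin{claim}\label{claim:rigid}
There is an injective $\varphi$-equivariant map $\varphi_*:I\to I$ that takes each component isomorphically onto a component. It takes components of index $3$ to components of index $3$. For each trivalent line $\ell$, the index of $\varphi(\ell\cap\Lambda')$ in $\varphi_*\ell$ equals that of $\ell\cap\Lambda'$ in $\ell$.
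\end{claim}

\begin{proof}[Proof of Claim.]
For a sheet $P$, put $P'=P\cap\Lambda'$, and let $\varphi_*P$ be the sheet containing $\varphi(P')$. Distinct sheets are not commensurable, so $\varphi_*$ is injective on sheets. Every line is an intersection of two sheets. Hence $\varphi_*$ extends injectively to lines, and it takes trivalent lines to trivalent lines.

By Mostow rigidity~\cite{Mostow}, $\varphi$ is induced on $P'$ by an isometry between two finite covers of $M$. These covers have equal volume, and so equal degree. The lines in $P$ correspond to the lifts of the $2k+1$ closed geodesics in $M$ given by the basis of $F$. The isometry takes the preimage of these geodesics in the first cover into their preimage in the second. The two preimages have the same total length, so it takes the first onto the second. The same argument applies to the geodesic $z$ alone. Thus $\varphi_*$ is locally bijective, and it preserves the stated indices. An injective covering map is an isomorphism on each component.

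Suppose that a component of index $3$ is taken to one of index $1$ or $2$. Pulling back the admissible coloring of $R_0$ and applying Lemma~\ref{lem:color} gives a periodic solution, contrary to assumption.
\end{proof}

We obtain an injective map $r\mapsto\varphi_*r$ on $R$-vertices, with $\varphi^{-1}(\Lambda_{\varphi_*r})=\Lambda'_r$.

Let $X'$ be the cover of the complex for $\Lambda$ that corresponds to $\Lambda'$, and let $c'$ be a curve over $c$. We note that $c'$ is elliptic in every splitting of $\Lambda'$ over cyclic subgroups. Otherwise, the limit set of an edge group would be a pair of points separating the two fixed points of $c'$. But these fixed points are the common ends of three beads with disjoint interiors, and one of the beads misses the pair.

Hence $\varphi(c')$ is elliptic in $T$, and also in each refinement of $T$ along a simple closed curve in one of the $S_j$. Such curves fill $S$. It follows that $\varphi(c')$ fixes an $R$-vertex or a $c$-vertex.

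\begin{claim}\label{claim:area}
For each surface $S'$ of $X'$, the restriction of $\varphi$ to $\pi_1S'$ is induced by a covering of one of the $S_j$. This covering takes curves over $z$ to $z$ and curves over $c$ to $c$.
\end{claim}

\begin{proof}[Proof of Claim.]
The group $\pi_1S'$ acts on $T$ through $\varphi$, with cyclic edge stabilizers and elliptic boundary subgroups. Such an action is dual to a possibly empty family of disjoint essential simple closed curves~\cite[Proposition~5.4]{GL}. These \emph{cutting curves} divide $S'$ into subsurfaces of negative Euler characteristic. Each subsurface fixes a unique $R$-vertex or $S$-vertex, and the subsurfaces on the two sides of a cutting curve fix different vertices.

Suppose that a subsurface fixes an $S$-vertex. Each of its boundary curves also fixes another vertex, and so is peripheral in $S$. Hence the subsurface covers $S$~\cite[Lemma~4.3]{SW}.

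Let $z'$ be a boundary curve of $S'$ over $z$, attached to an $R$-vertex $r$. The subsurface containing $z'$ does not fix $\varphi_*r$, because $\pi_1S'\cap\Lambda'_r=\la z'\ra$. The path from $\varphi_*r$ to the vertex it does fix is fixed by $\varphi(z')$, and so cannot pass through an $S$-vertex. Thus this subsurface fixes an $S$-vertex adjacent to $\varphi_*r$. By Claim~\ref{claim:rigid}, its covering of $S$ has the same degree on $z'$ as the original covering $S'\to S$.

Let $D$ be the degree of the original covering. The curves $z'$ have total degree $D$, so the subsurfaces that cover $S$ have total degree at least $D$. On the other hand, $\chi(S')=D\chi(S)$. Therefore every subsurface covers $S$, the total degree is exactly $D$, and the curves $z'$ are the only curves that map to $z$. All cutting curves and all curves $c'$ map to $c$.

Let $e$ be the total degree with which the curves $c'$ of $X'$ map to $c$ under $\varphi$. Let $e_j$ be the total degree of the cutting curves in the surfaces over $S_j$. Each $c'$ has exactly one side over each $S_j$. Summing over these surfaces gives
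\[e+2e_j=n\qquad\text{for }j=1,2,3.\]
Over $S_3$, each subsurface contains some $z'$, so it fixes an $S$-vertex of index $3$ by Claim~\ref{claim:rigid}. A cutting curve would give two such vertices adjacent to one $c$-vertex, which is impossible. So $e_3=0$. Hence $e=n$ and $e_1=e_2=0$, and there are no cutting curves.
\end{proof}

We now have a $\varphi$-equivariant simplicial map $T\to T$. It is locally onto at $R$-vertices by Claim~\ref{claim:rigid}, and at $S$-vertices by Claim~\ref{claim:area}. The three neighbors of a $c$-vertex have pairwise incommensurable stabilizers, so their images are distinct. Thus the map is locally onto everywhere, and hence onto. So $\varphi(\Lambda')$ has finitely many orbits of $S$-vertices and has finite index in the stabilizer of each. It therefore has finite index in $\Lambda$. This proves Proposition~\ref{prop:mixed}.\qed

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
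There is a finitely presented group $Q$ for which no algorithm decides whether a word $w$ survives in some finite quotient~\cite{Slobodskoi}, \cite[Theorem~2.1]{BW}. The Rips construction~\cite{Rips} gives a torsion-free $C'(1/6)$ group $\Gamma$ and a surjection $\Gamma\to Q*\la t\ra$ whose kernel $K$ is infinite and finitely generated. Fix generators $s_1,\dots,s_k$ of $\Gamma$ and $h_1,\dots,h_{k-1}$ of $K$ that satisfy our distinctness assumptions.

Given $w$, let $h_k$ be a lift of $[w,t]$. Since $\Gamma$ has solvable word problem, we can effectively choose the lift so that the assumptions still hold. Put $b=(0,\dots,0,1)$. A presentation of $\Lambda_b$ can then be computed from $w$. The solutions of \eqref{eq:system} are the functions on $Q*\la t\ra$ that satisfy $\psi(q[w,t])=\psi(q)+1$.

Suppose that $w$ survives in a finite quotient $\bar Q$. Map $Q*\la t\ra$ to $\Z/2\wr\bar Q$ by sending $t$ to the generator of one copy of $\Z/2$. The image of $[w,t]$ has order two, so there is a solution on this finite group, and it is periodic. Conversely, a periodic solution factors through a finite quotient of $Q*\la t\ra$. In that quotient $[w,t]$ is nontrivial, and hence so is $w$. By Proposition~\ref{prop:mixed}, $\Lambda_b$ is commensurably coHopfian exactly when $w$ dies in every finite quotient of $Q$. This proves the first assertion.

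The group $Q$ is not residually finite, since otherwise its word problem would be solvable and would decide survival in finite quotients. Choose $w\ne1$ that dies in every finite quotient. Then $[w,t]$ has infinite order, so \eqref{eq:system} has a solution, but it has no periodic solution. By Proposition~\ref{prop:mixed}, the groups $\Lambda_b$ and $\Lambda_0$ have isomorphic Cayley graphs, and only the first is commensurably coHopfian.
\end{proof}

\end{document}
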